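\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}

\swapnumbers
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Exm}[Thm]{Example}
\renewcommand{\theequation}{\thesection-\arabic{equation}}

\newcommand{\Mm}{\mathfrak{M}}
\newcommand{\Nn}{\mathfrak{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title[Spaces of measurable functions]{A short proof that spaces of measurable functions are absolute retracts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be a finite nonatomic measure and $X$ a nonempty metrizable space. Niemiec proved that the space
$M_\mu(X)$ of separably valued measurable functions into $X$, with convergence in measure, is an absolute retract,
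and that the simple functions with values in any dense subset of $X$ are homotopy dense in it. We obtain both
statements from one explicit extension formula. It is Dugundji's formula, with each convex combination of functions
replaced by a pointwise choice among them, made after the outlying values have been discarded. We also deduce,
without Maharam's theorem, that $M_\mu(X)$ is homeomorphic to a Hilbert space when $X$ is completely metrizable
and has at least two points.
\end{abstract}

\maketitle

A theorem of Bessaga and Pe\l{}czy\'nski \cite{b-p} identifies with $l^2$ the space of measurable functions from
$[0,1]$ into a Polish space with at least two points. Niemiec \cite{n} extended it to every finite nonatomic measure
$\mu$ and every completely metrizable target $X$. His main theorem \cite[Theorem~4.4]{n} needs neither completeness
nor separability: $M_\mu(X)$ is an absolute retract, and the simple functions with values in a given dense subset
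of $X$ are homotopy dense in it. The proof in \cite{n} embeds $X$ as a linearly independent subset of a Hilbert
sphere and shows that finite intersections of balls in $M_\mu(X)$ are homotopically trivial. This takes a simplicial
approximation, Maharam's classification of measure algebras, and a lemma from \cite{b-p} on weak topologies.
Toru\'nczyk's ANR criterion and his theory of locally homotopy negligible sets \cite{tor0} then finish the argument.

The purpose of this note is to give a direct proof that uses none of these tools. We write down a continuous
extension of any $M_\mu(X)$-valued map defined on a closed subset of a metric space. The ingredients are a partition
of unity, a measurable function whose level sets are null, and the triangle inequality.

The frame of the proof is Dugundji's \cite{dug}. Patching functions together along a partition of the measure
space, as a substitute for convex combinations, is also an old idea; see Hartman and Mycielski \cite{h-m},
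Antosiewicz and Cellina \cite{a-c} and Fryszkowski \cite{fr}. The closest earlier argument we know is that of
Bressan and Colombo \cite{b-c}, who proved a Dugundji theorem for decomposable subsets of $L^1$ under a separability
assumption. More recently Peng, Xie and Yang \cite{pxy} obtained a stronger, uniform, extension property in the case
of Lebesgue measure and $X=\{0,1\}$, by rounding dyadic averages.

The difficulty with patching is that a patchwork of many functions, each close to $v$, may be far from $v$
(Example~\ref{exm}). In \cite{fr,b-c} this is prevented by adapting the pieces to the functions with Lyapunov's
convexity theorem. We work instead at each point of the measure space separately, and forbid those values whose mean
distance to the others is noticeably above average. Any of the remaining values will do, so the choice among them only has to be
continuous. Selecting a point by its distances to the other points of a sample is a familiar device in robust
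estimation (see e.g.\ \cite{h-s}); we have not seen it used for extending maps.

Section~1 fixes notation and recalls some elementary facts. In Section~2 we prove the main theorem and then derive
the Hilbert space theorem. For the latter we quote, as \cite{n} does, Toru\'nczyk's theorem on infinite products.

\section{Preliminaries}

A \emph{map} is a continuous function, and \emph{AR} means absolute retract for metrizable spaces. A subset $N$ of
a space $Y$ is \emph{homotopy dense} if some map $H\colon Y\times[0,1]\to Y$ satisfies $H(y,0)=y$ and $H(y,t)\in N$
for all $y\in Y$ and $t>0$. The weight $w(Y)$ is always taken to be an infinite cardinal. By A.\,H.~Stone's
theorem, for each open cover $\{V_s\}_{s\in S}$ of a metrizable space there is a locally finite partition of unity
$\{\varphi_s\}_{s\in S}$ with $\varphi_s=0$ outside $V_s$ \cite[Section~5.1]{eng}.

Throughout, $(\Omega,\Mm,\mu)$ is a nonzero finite nonatomic measure space, $X$ is a nonempty metrizable space and
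$A$ is a dense subset of $X$. We write $M_\mu(X)$ for the space of measurable functions $\Omega\to X$ with separable
image, taken modulo equality almost everywhere, with the topology of convergence in measure. Its subspace
$M^f_\mu(A)$ consists of the functions with finitely many values, all in $A$. Rescaling $\mu$ changes neither space,
so we assume that $\mu(\Omega)=1$. We fix a bounded compatible metric $d$ on $X$ and put
\[
d_\mu(u,v)=\int_\Omega d(u(\omega),v(\omega))\,\mathrm{d}\mu(\omega).
\]
The main theorem requires three standard facts.
\begin{enumerate}[(P1)]
\item The metric $d_\mu$ induces the topology of $M_\mu(X)$. Almost everywhere convergence implies convergence
   in $d_\mu$, by dominated convergence.
\item $M^f_\mu(A)$ is dense in $M_\mu(X)$. Indeed, given $u$, take $a_1,a_2,\ldots\in A$ whose closure contains
   the image of $u$, and let $u_n(\omega)$ be the first of $a_1,\ldots,a_n$ nearest to $u(\omega)$. Then $u_n\to u$
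   pointwise.
\item There is a measurable $\tau\colon\Omega\to[0,1)$ with $\mu(\tau^{-1}(\{r\}))=0$ for every $r$. Indeed, as
   $\mu$ is nonatomic, each measurable set splits into two sets of equal measure. Repeated halving gives independent
   functions $\beta_n\colon\Omega\to\{0,1\}$, $n\geqslant1$, taking each value with probability $1/2$. Put
   $\tau=\sum_n2^{-n}\beta_n$, redefined to be $0$ on the null set where this sum is $1$.
\end{enumerate}
The next three facts are needed only for the Hilbert space theorem. Here $w(\mu)$ is the weight of the measure
algebra of $\mu$ with the metric $\mu(E\triangle E')$.
\begin{enumerate}[(P1)]\setcounter{enumi}{3}
\item If $d$ is complete, so is $d_\mu$. For if $\sum_n d_\mu(u_n,u_{n+1})<\infty$, then
   $\sum_n d(u_n(\omega),u_{n+1}(\omega))<\infty$ almost everywhere, so $(u_n)$ converges almost everywhere to
   a measurable function with separable image.
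\item If countably many disjoint sets $E_k$ of positive measure cover $\Omega$ up to a null set, then restriction
   gives a homeomorphism $M_\mu(X)\cong\prod_k M_{\mu|E_k}(X)$. It is clearly a bijection, and $d_\mu$ is the sum
   of the metrics $d_{\mu|E_k}$, which are bounded by the summable numbers $\mu(E_k)\diam X$.
\item If $X$ has at least two points, then $w(M_\mu(X))=\max(w(\mu),w(X))$. The constant functions form a copy
   of $X$, and the functions into a fixed two-point set form a copy of the measure algebra; this gives
   `$\geqslant$'. For `$\leqslant$', take $A$ of cardinality at most $w(X)$ and an algebra $\Nn\subset\Mm$ of
   cardinality at most $w(\mu)$ that is dense in the measure algebra. By (P2), the members of $M^f_\mu(A)$ with
   level sets in $\Nn$ are dense in $M_\mu(X)$.
\end{enumerate}

\section{Main results}

We shall prove the following theorem of \cite{n}.

\begin{Thm}\label{main}
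Let $\mu$ be a nonzero finite nonatomic measure and let $A$ be a dense subset of a nonempty metrizable space $X$.
Then $M_\mu(X)$ is an AR and $M^f_\mu(A)$ is homotopy dense in it. If $X$ has at least two points, $M_\mu(X)$ is
noncompact.
\end{Thm}

The proof consists of two lemmas. The first provides a substitute for the convex combination
$\sum_s\varphi_s(z)u_s$, and the second inserts it in Dugundji's construction.

\begin{Lem}\label{patch}
Let $\{\varphi_s\}_{s\in S}$ be a locally finite partition of unity on a metrizable space $U$, let
$u_s\in M^f_\mu(A)$ for $s\in S$, and let $\eps\colon U\to(0,\infty)$ be a map. Then there is a map
$G\colon U\to M^f_\mu(A)$ such that, for all $z\in U$ and $v\in M_\mu(X)$,
\begin{equation}\label{est}
d_\mu(G(z),v)\leqslant 3\sum_{s}\varphi_s(z)\,d_\mu(u_s,v)+\eps(z).
\end{equation}
\end{Lem}

\begin{proof}
Fix a linear order on $S$, representatives $u_s\colon\Omega\to A$ with finite images, and $\tau$ as in (P3).
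Define the following functions of $(z,\omega)\in U\times\Omega$:
\[
c_s=\sum_t\varphi_t(z)\,d(u_s(\omega),u_t(\omega)),\qquad c=\sum_s\varphi_s(z)\,c_s,
\]
\[
\psi_s=\varphi_s(z)\max\{c+\eps(z)-c_s,\,0\}.
\]
At each $(z,\omega)$ only finitely many $\psi_s$ are nonzero, and
\[
\psi:=\sum_s\psi_s\geqslant\sum_s\varphi_s(z)\,(c+\eps(z)-c_s)=\eps(z)>0.
\]
Hence the intervals
\[
J_s(z,\omega)=\Bigl[\,\frac1\psi\sum_{t<s}\psi_t,\ \frac1\psi\sum_{t\leqslant s}\psi_t\Bigr),\qquad s\in S,
\]
are disjoint and cover $[0,1)$. We put
\[
G(z)(\omega)=u_s(\omega)\quad\text{if}\quad\tau(\omega)\in J_s(z,\omega).
\]

\emph{Continuity.} Let $z_0\in U$. On a neighbourhood $V$ of $z_0$ all $\varphi_s$ vanish except those with $s$
in a finite set $S_0$, and for $z\in V$ only these indices enter the definition of $G(z)$. For $s\in S_0$, the endpoints of
$J_s(z,\omega)$ are continuous in $z\in V$. As functions of $\omega$ they are measurable and take finitely many
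values, because they depend only on $(u_t(\omega))_{t\in S_0}$. In particular, $G(z)\in M^f_\mu(A)$. Since the level
sets of $\tau$ are null, for almost every $\omega$ the number $\tau(\omega)$ is not an endpoint of any
$J_s(z_0,\omega)$ with $s\in S_0$, so it is interior to one of them. For such $\omega$ we have
$G(z)(\omega)=G(z_0)(\omega)$ for all $z$ close enough to $z_0$. Thus $z_n\to z_0$ implies $G(z_n)\to G(z_0)$ almost
everywhere, and (P1) applies.

\emph{The estimate.} Fix $z$ and $\omega$, and put $e=\sum_t\varphi_t(z)\,d(u_t(\omega),v(\omega))$. Averaging the
triangle inequality gives
\[
c\leqslant 2e\qquad\text{and}\qquad d(u_s(\omega),v(\omega))\leqslant c_s+e\quad(s\in S).
\]
If $\tau(\omega)\in J_s(z,\omega)$, then $\psi_s>0$, and so $c_s<c+\eps(z)$. Therefore
$d(G(z)(\omega),v(\omega))\leqslant 3e+\eps(z)$. Integration over $\Omega$ yields \eqref{est}.
\end{proof}

\begin{Lem}\label{ext}
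Let $B$ be a closed subset of a metric space $(Z,\varrho)$. Every map $f\colon B\to M_\mu(X)$ extends to a map
$F\colon Z\to M_\mu(X)$ with $F(Z\setminus B)\subset M^f_\mu(A)$.
\end{Lem}

\begin{proof}
If $B$ is empty, a constant map will do. Otherwise let $U=Z\setminus B$ and $\eps(z)=\dist(z,B)$ for $z\in U$. Take
a locally finite partition of unity $\{\varphi_s\}_{s\in U}$ on $U$ such that $\varphi_s(z)>0$ implies
$\varrho(z,s)<\eps(s)/2$. For each $s\in U$ choose $b_s\in B$ and then, by (P2), $u_s\in M^f_\mu(A)$ with
\[
\varrho(s,b_s)<2\eps(s),\qquad d_\mu(u_s,f(b_s))<\eps(s).
\]
Let $F$ be equal to $f$ on $B$ and to the map $G$ of Lemma~\ref{patch} on $U$. It remains to check that
$G(z)\to f(b)$ when $z\in U$ tends to $b\in B$.

Put $r=\varrho(z,b)$, so that $\eps(z)\leqslant r$. If $\varphi_s(z)>0$, then
$\eps(s)\leqslant\varrho(s,b)\leqslant\eps(s)/2+r$. Hence $\eps(s)\leqslant 2r$, $\varrho(s,b)\leqslant 2r$ and
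$\varrho(b_s,b)\leqslant 6r$. Now \eqref{est} with $v=f(b)$ gives
\[
d_\mu(G(z),f(b))\leqslant 7r+3\sup\{d_\mu(f(b'),f(b))\colon b'\in B,\ \varrho(b',b)\leqslant 6r\},
\]
which tends to $0$ with $r$ because $f$ is continuous at $b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $Y=M_\mu(X)$. If $Y$ is a closed subset of a metrizable space $Z$, Lemma~\ref{ext} extends the identity of $Y$
to a retraction $Z\to Y$. So $Y$ is an AR. Applied to $Z=Y\times[0,1]$, $B=Y\times\{0\}$ and $f(y,0)=y$, the same
lemma gives the homotopy which shows that $M^f_\mu(A)$ is homotopy dense. Finally, let $x_0\neq x_1$ be points
of $X$ and let $\beta_n$ be as in (P3). The functions $\omega\mapsto x_{\beta_n(\omega)}$ are at mutual distance
$d(x_0,x_1)/2$, so $Y$ is noncompact.
\end{proof}

If $f$ takes values in a set $N\supset M^f_\mu(A)$, so does its extension $F$. This gives the following result,
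which covers all the subspaces in \cite[Corollary~4.7]{n}.

\begin{Cor}
Every set $N$ with $M^f_\mu(A)\subset N\subset M_\mu(X)$ is an AR.
\end{Cor}

\begin{Exm}\label{exm}
The passage from $\varphi_s$ to $\psi_s$ in Lemma~\ref{patch} cannot be omitted. Let $\Omega=[0,1)$ with Lebesgue
measure, $\tau(\omega)=\omega$ and $X=\{0,1\}$ with $d(0,1)=1$. For $k=1,\ldots,n$ let $\varphi_k\equiv1/n$ and let
$u_k$ be the indicator of $[\frac{k-1}n,\frac kn)$. Each $u_k$ is at distance $1/n$ from the zero function, yet
intervals $J_k$ of length $\varphi_k$ would produce the constant function $1$. With the weights $\psi_k$, and with
$n\geqslant6$ and $\eps\leqslant1/2$, the value $1$ is discarded at every $\omega$ and the result is the zero
function.
\end{Exm}

We turn to completely metrizable targets. We need the following case of Toru\'nczyk's product theorem.

\begin{Thm}[{\cite[Theorem~5.1]{tor1}; see also \cite{tor2}}]\label{tor}
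If $Y_1,Y_2,\ldots$ are noncompact completely metrizable AR's of the same weight $\kappa$, then
$\prod_{n=1}^\infty Y_n$ is homeomorphic to the Hilbert space of dimension $\kappa$.
\end{Thm}

In \cite{n} the product theorem is applied to a countable power, which is obtained from Maharam's theorem.
Factors of equal weight are easier to find.

\begin{Thm}[{\cite[Theorem~4.9]{n}}]
If $\mu$ is a nonzero finite nonatomic measure and $X$ is a completely metrizable space with at least two points,
then $M_\mu(X)$ is homeomorphic to the Hilbert space of dimension $\max(w(\mu),w(X))$.
\end{Thm}

\begin{proof}
Take $d$ complete. For a set $E$ of positive measure put $Y_E=M_{\mu|E}(X)$ and $\kappa(E)=w(Y_E)$. By
Theorem~\ref{main} and (P4), $Y_E$ is a noncompact completely metrizable AR. By (P5), $\kappa$ is monotone, and
$\kappa(\bigcup_kE_k)=\sup_k\kappa(E_k)$ for countably many disjoint sets $E_k$ of positive measure.

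Call $E$ \emph{minimal} if $\kappa(E')=\kappa(E)$ for all $E'\subset E$ of positive measure. Every set of positive
measure contains a minimal one, namely a subset with the least value of $\kappa$. So a maximal disjoint family
$\{E_k\}$ of minimal sets, which is countable as $\mu$ is finite, covers $\Omega$ up to a null set. Split each $E_k$
into sets $E_{k,1},E_{k,2},\ldots$ of positive measure and put $\Omega_n=\bigcup_kE_{k,n}$. For every $n$,
\[
\kappa(\Omega_n)=\sup_k\kappa(E_{k,n})=\sup_k\kappa(E_k)=\kappa(\Omega).
\]
Since $M_\mu(X)\cong\prod_{n=1}^\infty Y_{\Omega_n}$ by (P5), Theorem~\ref{tor} and (P6) complete the proof.
\end{proof}

\end{document}
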